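\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Stability of traveling ion channel density waves on a two-dimensional membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling density waves of mobile, charged ion channels are studied on a two-dimensional membrane. The channels switch between an open and a closed state, and their total number is conserved. In the plane there are sidebands whose transverse wave number is of the order of the wave amplitude and whose longitudinal wave number is of the order of its square. For these the conserved density cannot be eliminated. Their dispersion relation is a cubic with complex coefficients, and we solve its stability problem in closed form. This leads to an explicit criterion for the spectral stability of small waves against all perturbations in the plane. We prove for the full model equations that the criterion is sufficient and, apart from cases of equality, necessary. Four of its inequalities occur neither in one dimension nor without the conservation law. In an explicit parameter family we find waves that are stable in the plane, waves that are stable only on a line, and waves that are destabilized by oblique scattering off the conserved density.
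\end{abstract}

\maketitle

\section{Introduction}

Near onset, the stability of a nonequilibrium pattern is decided by its symmetries and by a few coefficients \cite{CH}. A conserved quantity adds a slow large-scale mode and changes this stability problem \cite{MC}. Cell membranes provide an example. Charged ion channels drift in the voltage gradients produced by their own currents and may organize into patterns \cite{Fromherz}, while their number stays fixed. If open and closed channels carry opposite effective charges, the first instability can be oscillatory \cite{KK}.

Peter and Zimmermann \cite{PZ} studied the resulting traveling waves in one dimension. They derived a complex Ginzburg--Landau equation coupled to the channel density and evaluated its stability regions for selected parameters. One-dimensional equations of this type had been analyzed by Winterbottom, Matthews and Cox \cite{WMC}, and with a weakly damped field by Roxin and Riecke \cite{RR}. Later, Wheeler and Zumbrun \cite{WZ1,WZ2} developed a rigorous sideband theory for small traveling waves on the line in general systems with conservation laws. The selection between traveling and standing waves in conservative systems is treated in Ref.~\cite{OST}.

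A membrane, however, is two-dimensional. Stationary channel patterns in the plane were studied in Ref.~\cite{HZ}. For traveling waves without a conservation law, transverse dispersion is known to cause an instability of Benjamin--Feir type \cite{BLN}. Moving stripes with a conserved density have been described at the longest scales by a hydrodynamic theory with phenomenological coefficients \cite{CT}. To our knowledge, no criterion has been available that decides whether small traveling waves coupled to a conserved density are stable in the plane.

We derive such a criterion here. The model and its threshold are recalled in Secs.~\ref{model} and \ref{linear}. The waves are constructed in Sec.~\ref{waves}, and the criterion is stated in Sec.~\ref{criterion}. It is proved in Secs.~\ref{angle}--\ref{suff}, and Sec.~\ref{family} evaluates it in a family of parameters. Section~\ref{conclusion} compares the results with earlier ones. All results are analytical.

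\section{Model system}\label{model}

Let $U=(N_o,N_c)^T$ contain the relative deviations of the open and closed channel densities from their mean values, and let $V$ be the scaled voltage. As in Refs.~\cite{KK,PZ}, the voltage adapts instantaneously. On the plane the scaled equations are
\begin{subequations}\label{pde}
\begin{align}
\partial_tN_o&=\Delta N_o+\nabla\cdot[(1+N_o)\nabla V]-\beta_c(N_o-N_c),\\
\partial_tN_c&=D\Delta N_c+DR\,\nabla\cdot[(1+N_c)\nabla V]+\beta_o(N_o-N_c),\\
0&=(\Delta-1)V-eN_o-\alpha N_oV .
\end{align}
\end{subequations}
Here $D>0$ and $R$ are the ratios of the diffusion constants and of the charges, and $\beta_o,\beta_c>0$ are the switching rates. The channels supply the fraction $\alpha\in(0,1)$ of the conductance, and $e$ is the control parameter. For small $N_o$ the last equation determines $V$ as an analytic function of $N_o$. We write
\[
\beta_s=\beta_o+\beta_c,\quad \kappa=-DR\beta_c,\quad E=\mathrm{diag}(1,DR),\quad
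\one=(1,1)^T,\quad \ell_0=(\beta_o,\beta_c)/\beta_s .
\]
The conserved density is $\ell_0\cdot U$. Dot products involve no complex conjugation, and the subscripts $r,i$ denote real and imaginary parts.

\section{Oscillatory instability of the homogeneous state}\label{linear}

A small Fourier mode of $U$ with squared wave number $S$ evolves with the matrix
\[
M(S)=\begin{pmatrix}f-S-\beta_c&\beta_c\\ DRf+\beta_o&-DS-\beta_o\end{pmatrix},\qquad f=\frac{eS}{1+S}.
\]
The Hopf threshold $e_c$ and the critical wave number $k$ are \cite{KK,PZ}
\[
s=k^2=\sqrt{\beta_s/(1+D)},\qquad e_c=(1+D)(1+s)^2 .
\]
At $e=e_c$ the trace and determinant of $M$ are
\[
T(S)=-\frac{(1+D)(S-s)^2}{1+S},\qquad
W(S)=DS^2+(\beta_o+D\beta_c)S+f(\kappa-\beta_o-DS).
\]
We assume that no stationary instability has set in at $e_c$:
\begin{equation}\label{hopf}
W(S)/S>0\quad\text{for all }S\ge0 .
\end{equation}
Then all eigenvalues of $M$ have negative real parts, except for $0$ at $S=0$ and $\pm i\omega$ at $S=s$, where $\omega=\sqrt{W(s)}$. With $u=Ds+\beta_o$, the right and left eigenvectors for $-i\omega$ are
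\[
r=\Big(1,-\frac{u+i\omega}{\beta_c}\Big)^T,\qquad \ell=\frac{(u-i\omega,\ \beta_c)}{-2i\omega},\qquad \ell\cdot r=1 .
\]
The voltage of this mode is $-\varphi$, with $\varphi=e_c/(1+s)$. The identity $\kappa s\varphi=\omega^2+u^2+\beta_o\beta_c$ shows that $\kappa>0$.

For wave numbers $q$ near $k$ the critical eigenvalue is
\begin{equation}\label{sigma}
\sigma(q)=-i\omega-iv(q-k)-a(q-k)^2+O(|q-k|^3),
\end{equation}
\[
v=\partial_q\sqrt{W(q^2)}\,\Big|_{k},\qquad
a=\frac{2s(1+D)}{1+s}+\frac i2\,\partial_q^2\sqrt{W(q^2)}\,\Big|_{k}.
\]
We assume that the group velocity $v$ is nonzero, and put $p=v/(2k)$.

\section{Traveling waves beyond the Hopf bifurcation}

\subsection{Wave solutions and coupling coefficients}\label{waves}

We seek $2\pi$-periodic solutions $U(\theta)$ with $\theta=kx-\Omega t$. At $(e,\Omega)=(e_c,\omega)$ the linearized problem has a semisimple kernel spanned by $r{\rm e}^{i\theta}$, $\bar r{\rm e}^{-i\theta}$ and $\one$. In terms of the Fourier coefficients $\hat U_j$, the corresponding coordinates are
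\begin{equation}\label{coord}
a_+=\ell\cdot\hat U_1,\qquad a_-=\bar\ell\cdot\hat U_{-1},\qquad C=\ell_0\cdot\hat U_0 .
\end{equation}
A Lyapunov--Schmidt reduction eliminates the other components. The equation for $C$ holds identically because of the conservation law. By translation invariance, the equation for $A=a_+$ is
\begin{equation}\label{landau}
A\,\big[\sigma(k;e)+i\Omega-g|A|^2-hC+\dots\big]=0 .
\end{equation}
The omitted terms are at least quadratic in $(|A|^2,C,e-e_c,\Omega-\omega)$.

Set $A=\varepsilon$, $C=0$ and $\mu=\varepsilon^2$. Since $\Re\partial_e\sigma=s/[2(1+s)]>0$, the implicit function theorem gives $e$ and $\Omega$ as analytic functions of $\mu$, with
\begin{equation}\label{wave}
U=\varepsilon(r{\rm e}^{i\theta}+\text{c.c.})+O(\varepsilon^2),\qquad \Re\sigma(k;e)=\mu g_r+O(\mu^2).
\end{equation}
Changing the sign of $\varepsilon$ shifts $\theta$ by $\pi$.

Appendix~\ref{appA} gives $g$ explicitly. It also gives the cubic coefficient $g_\times(\vartheta)$ with which the wave acts on a second critical wave traveling at an angle $\vartheta$.

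On a uniform background $U=C\one$, the quantity $f(s)$ is multiplied by $(1+C)(1+s)/[(1+\alpha C)(1+s+\alpha C)]$. Differentiating at $C=0$ yields
\begin{equation}\label{h}
h=-\frac{\nu s\varphi}{2}\Big[1-i\,\frac{\kappa-u}{\omega}\Big],\qquad \nu=1-\alpha\,\frac{2+s}{1+s}.
\end{equation}
The transport of channels is described by three real coefficients, derived in Appendix~\ref{appB}:
\begin{equation}\label{bcd}
b=\frac{2k\varphi\kappa\omega}{\beta_s\beta_c}>0,\qquad
c=-\frac{\varphi}{\beta_s}\Big[2\alpha(\kappa-\beta_o)+\beta_o+\frac{\kappa u}{\beta_c}\Big],\qquad
d=\frac{W'(0)}{\beta_s}>0 .
\end{equation}
A wave carries the mean current $b|A|^2$ along its wave vector. A transverse modulation adds the current $-\partial_y(dC+c|A|^2)$.

The density therefore follows a co-moving longitudinal modulation with $C=(b/v)|A|^2$, and a static transverse one with $C=-(c/d)|A|^2$, up to constants. This defines two effective cubic coefficients and two further combinations:
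\begin{equation}\label{eff}
\gamma=g+\frac{bh}{v},\qquad G=g-\frac{ch}{d},\qquad
m=g_r-\gamma_r,\qquad n=p\,(g_r\gamma_i-g_i\gamma_r).
\end{equation}

\subsection{Stability criterion}\label{criterion}

We linearize Eqs.~(\ref{pde}) about the wave (\ref{wave}) and consider Bloch modes
\[
\tilde U(\theta)\exp(\Sigma t+iKx+iQy),\qquad |K|\le k/2,\quad Q\in\mathbb R,
\]
with $2\pi$-periodic $\tilde U$. The wave is called \emph{stable} if all exponents satisfy $\Re\Sigma<0$, apart from a double zero at $K=Q=0$ due to translation and conservation. It is called \emph{unstable} if $\Re\Sigma>0$ for some exponent. Our main result is the following.

\medskip
\emph{Assume Eq.~(\ref{hopf}) and $v\ne0$. The wave (\ref{wave}) is stable for all sufficiently small $\varepsilon>0$ if}
\begin{align}
&\gamma_r>0,\qquad m>0,\qquad \Re(a\bar\gamma)>0,\tag{S1}\\
&p\gamma_i>0,\tag{S2}\\
&n>0,\tag{S3}\\
&4\gamma_rG_r>(\gamma_i-G_i)^2,\tag{S4}\\
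&d\,\gamma_rG_r>\big(\sqrt n-\sqrt{mp\gamma_i}\,\big)^2,\tag{S5}\\
&d\,pG_i+mp^2+2|p|\sqrt{dn}>0,\tag{S6}\\
&\Re g_\times(\vartheta)>g_r\quad\text{for all }0<\vartheta\le\pi.\tag{S7}
\end{align}
\emph{It is unstable for all sufficiently small $\varepsilon>0$ if any one of these inequalities is strictly reversed. In this converse, (S5) and (S6) are considered when (S1)--(S3) hold, and one angle suffices in (S7). If only perturbations with $Q=0$ are admitted, the criterion reduces to (S1) and the case $\vartheta=\pi$ of (S7).}
\medskip

The conditions (S1) belong to the one-dimensional theory \cite{WMC,WZ1,WZ2}, and $\gamma$ is the cubic coefficient of the Darcy model of Ref.~\cite{WZ1}. Condition (S2) is the transverse Benjamin--Feir condition \cite{BLN} with $g$ replaced by $\gamma$, and (S7) is the usual competition between critical modes \cite{CH}. The four conditions (S3)--(S6) require both the conservation law and the second dimension.

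\subsection{Perturbations at a finite angle}\label{angle}

The Bloch operator equals $\mathrm{diag}(1,D)[(k\partial_\theta+iK)^2-Q^2]$ plus terms of at most first order in $\partial_\theta$, with bounds uniform in $K$ and $Q$. It has compact resolvent, and an energy estimate confines exponents with $\Re\Sigma\ge0$ to bounded $\Sigma$ and $Q$. As $\varepsilon\to0$, such exponents can accumulate only at neutral exponents of the homogeneous state \cite{Kato}.

The neutral exponents are $\Sigma=i(j\mp1)\omega$, for integers $j$ with $|(jk+K,Q)|=k$, and $\Sigma=0$ for the uniform mode. Two of them coincide only at $\Sigma=K=Q=0$, where the multiplicity is three.

Every other neutral exponent is simple. Up to complex conjugation it belongs to a critical wave at an angle $0<\vartheta\le\pi$. It continues analytically in $K$, $Q$ and $\mu$. By Eq.~(\ref{wave}) and the second-order perturbation calculation of Appendix~\ref{appA}, it satisfies
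\[
\Re\Sigma=\Re\Sigma|_{\mu=0}-\mu\,[\Re g_\times(\vartheta)-g_r+o(1)]
\]
near the neutral point. The first term is nonpositive and vanishes at that point. Hence (S7) excludes all these accumulation points, and its reversal gives instability. It remains to study the sidebands, for which $\Sigma$, $K$ and $Q$ are small.

\subsection{Dispersion relation of the sidebands}

Put
\[
X=iK,\quad Y=Q^2,\quad \Lambda=\Sigma+vX,\quad L_r=-a_rX^2,\quad L_i=pY-a_iX^2 ,
\]
so that $\Re\Lambda=\Re\Sigma$. Appendix~\ref{appB} shows that the small exponents are exactly the zeros of a convergent power series $\cP(\Lambda,X,Y,\mu)$ with real coefficients. This series has four properties.

(a) Its terms of lowest total degree form the cubic
\begin{equation}\label{P3}
\cP_3=\Sigma F_\gamma+dYF_G+2\mu m(\Lambda^2+p^2Y^2)+4\mu^2nY .
\end{equation}
Here $F_\gamma=\Lambda^2+p^2Y^2+2\mu(\gamma_r\Lambda+p\gamma_iY)$, and $F_G$ is defined in the same way with $G$ in place of $\gamma$.

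(b) Give $X$ weight one and $\Lambda,Y,\mu$ weight two. The terms of lowest weight then have weight five and equal $-vX(\Lambda^2+\cA_0\Lambda+\cB_0)$, where
\begin{equation}\label{AB0}
\cA_0=2(L_r+\mu\gamma_r),\qquad \cB_0=L_r^2+L_i^2+2\mu\,[\,p\gamma_iY-\Re(a\bar\gamma)X^2].
\end{equation}

(c) No monomial $\mu^j$, $\mu^j\Lambda$ or $\mu^jX$ occurs.

(d) For $\mu=0$ and real $K,Q$, all zeros have $\Re\Lambda\le0$.

Property (b) describes the Ginzburg--Landau scaling $K\sim Q\sim\varepsilon$, whereas the cubic (\ref{P3}) governs $K\sim Q^2\sim\varepsilon^2$. At $K=Q=0$, properties (a) and (c) give the double zero and a third exponent $-2\mu g_r+O(\mu^2)$. The latter is negative under (S1), since $g_r=\gamma_r+m$.

\subsection{Sideband instabilities}\label{necess}

As $\mu\to0$, the function $\mu^{-3}\cP(\mu\Lambda,\mu X,\mu Y,\mu)$ converges locally uniformly to $\cP_3(\Lambda,X,Y,1)$. By Rouch\'e's theorem, any root of $\cP_3$ with positive real part therefore makes all small waves unstable. The same holds for the quadratic in (b) when $K\neq0$.

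\subsubsection{Longitudinal and Benjamin--Feir instabilities}

For $Y=0$ we have
\begin{equation}\label{long}
\cP_3=\Lambda\,[\Sigma(\Lambda+2\mu\gamma_r)+2\mu m\Lambda].
\end{equation}
For $|K|\gg\mu$ the bracket has the roots $\Lambda=-2\mu\gamma_r+O(\mu^2/K)$ and $\Sigma=-2\mu m+O(\mu^2/K)$. Thus $\gamma_r<0$ or $m<0$ implies instability.

The quadratic in (b) has a positive root whenever $\cB_0<0$. This happens for $Y=0$ and $0<K^2\ll\mu$ if $\Re(a\bar\gamma)<0$. It happens for $0<K^2\ll Y\ll\mu$ if $p\gamma_i<0$.

\subsubsection{Transverse instabilities}

For $K=0$ the cubic is real and monic in $\Lambda$. Its constant term is
\begin{equation}\label{const}
\cP_3(0,0,Y,1)=Y\,[\,dp^2Y^2+2(dpG_i+mp^2)Y+4n\,].
\end{equation}
Under (S3) and (S6) this is positive for all $Y>0$. If either is reversed, it is negative for some $Y>0$, and a positive root exists.

\subsubsection{Oblique scattering}

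Fix $K$ and $Y>0$. At $\mu=0$ the cubic equals $(\Sigma+dY)(\Lambda^2+p^2Y^2)$, and $-ipY$ is a simple root. Inserting $\Lambda=-ipY-\mu\Theta+O(\mu^2)$ gives $\Sigma(\gamma-\Theta)+dY(G-\Theta)=0$. With $\tau=(pY+vK)/(dY)$ we obtain
\begin{equation}\label{Theta}
\Theta=\frac{G-i\tau\gamma}{1-i\tau},\qquad
\Re\Theta=\frac{G_r+(\gamma_i-G_i)\tau+\gamma_r\tau^2}{1+\tau^2}.
\end{equation}
The root $+ipY$ follows by complex conjugation and $K\to-K$.

As $K$ varies, $\tau$ takes every real value, and $\Theta$ runs through the circle whose diameter joins $G$ to $\gamma$. If (S4) is reversed, $\Re\Theta<0$ for some $\tau$ and the wave is unstable. Under (S1) and (S4) the whole circle lies in the right half plane.

\subsubsection{Growing sound waves}

Assume (S1)--(S3) and substitute
\begin{equation}\label{sound}
\Lambda=\mu\varrho\lambda,\qquad K=\mu\varrho\xi,\qquad Y=\mu\varrho^2y,\qquad \xi^2+y=1 .
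\end{equation}
By (a) and (c), $\cP/(\mu^3\varrho^2)=\Phi_2+\varrho\Phi_3+O(\varrho^2)$, with coefficients analytic in $\mu$. For $\lambda=iw$, the leading term $\Phi_2$ is a real quadratic in $w$. At $\mu=0$,
\[
\Phi_2=-2(g_rw^2-\gamma_rv\xi w-2ny),\qquad
\Phi_3=i\,[(w-v\xi)(2p\gamma_iy-w^2)+2dG_ryw].
\]
The discriminant $\gamma_r^2v^2\xi^2+8g_rny$ is positive. There are thus two simple real roots $w$, which remain real for small $\mu$. They describe sound-like modes of phase and density, as in Ref.~\cite{CT}.

The first correction to $\lambda=iw$ is $-\varrho\Phi_3/\partial_\lambda\Phi_2$. For $w\ne0$ we eliminate $\xi$ by means of $\Phi_2=0$ and find
\begin{align}
\Re\lambda&=-\varrho\Big[\frac{\Psi(w^2,y)}{2\gamma_r(g_rw^2+2ny)}+O(\varrho+\mu)\Big],\label{damp}\\
\Psi(w^2,y)&=mw^4+2(d\gamma_rG_r-n-mp\gamma_i)\,yw^2+4np\gamma_iy^2 .\nonumber
\end{align}
The form $\Psi$ is positive for all $w^2,y\ge0$, not both zero, exactly when (S5) holds. If (S5) is reversed, then $\Psi<0$ for some $w,y>0$. Choosing $\xi$ from $\Phi_2=0$ and normalizing as in Eq.~(\ref{sound}) gives a growing mode. This completes the instability part of the criterion.

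\subsection{Absence of further instabilities}\label{suff}

We now assume (S1)--(S6) and show that all sidebands decay.

\subsubsection{Roots of the cubic}

Let $Y>0$ and $\mu>0$. By homogeneity we may take $\mu=1$. Write $\cP_3=\Sigma F_\gamma+N$, where $N$ and $F_\gamma$ do not depend on $K$. We show that $N/F_\gamma$ is a positive real function in the sense of network theory \cite{Brune}, which settles all $K$ at once.

The quadratic $F_\gamma$ has positive coefficients. Hence $N/F_\gamma$ is analytic for $\Re\Lambda\ge0$, and it tends to $dY+2m>0$ at infinity. On the axis $\Lambda=iw$, define $\zeta$ by $p^2Y^2-w^2=2Y\zeta$. Then
\[
F_\gamma=2Y(\zeta+p\gamma_i)+2i\gamma_rw,\qquad
N=2dY[Y(\zeta+pG_i)+iG_rw]+4Y(m\zeta+n).
\]
Multiplying out and eliminating $w^2$ gives
\begin{equation}\label{key}
\frac{\Re(N\bar F_\gamma)}{4Y^2}
=dY\big[(\zeta+p\gamma_i)(\zeta+pG_i)+p^2\gamma_rG_r\big]+\tfrac12\Psi(-2\zeta,1).
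\end{equation}
By (S4) the square bracket is positive for every real $\zeta$. For $\zeta\le0$ the last term is positive by (S5).

For $\zeta>0$ we use $Y\ge2\zeta/p^2$. At fixed $\zeta$ the right-hand side increases with $Y$, so it suffices to consider $Y=2\zeta/p^2$, that is, $w=0$. There $F_\gamma>0$, and $N$ is the positive quantity (\ref{const}).

Thus $\Re(N/F_\gamma)>0$ on the imaginary axis. By the minimum principle the same holds in the right half plane. There $\cP_3/F_\gamma=\Lambda-ivK+N/F_\gamma$ has positive real part, so all roots of $\cP_3$ satisfy $\Re\Lambda<0$.

\subsubsection{Roots of the exact dispersion relation}

The cubic has neutral roots when $Y=0$ or $\mu=0$, so higher-order terms must be controlled near these limits. Suppose there were a sequence of zeros of $\cP$ tending to the origin, with $\mu>0$, $(K,Y)\neq0$ and $\Re\Lambda\ge0$. Put $\delta=|K|+Y+\mu$. Property (a) gives $\Lambda=O(\delta)$. Along a subsequence, $(\Lambda,K,Y,\mu)/\delta$ converges to a zero $(\hat\Lambda,\hat K,\hat Y,\hat\mu)$ of $\cP_3$ with $\Re\hat\Lambda\ge0$.

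If $\hat\mu>0$, the preceding result forces $\hat Y=0$. Equation~(\ref{long}) then forces $\hat\Lambda=0$, because $\Sigma+2\mu m\Lambda/(\Lambda+2\mu\gamma_r)$ has positive real part for $\Re\Lambda\ge0$, $\Lambda\neq0$. The following cases therefore cover all possibilities.

\emph{(i) $\hat\mu=0$ and $\hat\Lambda\ne0$.} Here $\hat\Lambda$ is a simple root, equal to $\mp ip\hat Y$ if $\hat Y>0$ and to $iv\hat K$ if $\hat Y=0$. The function $\cP/\delta^3$ is analytic in $\delta$ and the rescaled variables, and so is this root. By Eqs.~(\ref{Theta}) and (\ref{long}),
\[
\Re\Lambda=\Re\Lambda|_{\mu=0}-\mu\,[c_0+o(1)],
\]
with $c_0=\Re\Theta>0$ or $c_0=2m>0$, respectively. Property (d) gives $\Re\Lambda<0$.

\emph{(ii) $\hat\mu=\hat\Lambda=0$.} Then $\hat Y=0$ and $\hat K\ne0$. Substitute $\Lambda=X\lambda$, $Y=Xy$ and $\mu=X\eta$, so that $\lambda$ and $\delta_1=|X|+|y|+|\eta|$ tend to zero. By (a), $\cP/X^3$ is analytic in $(\lambda,X,y,\eta)$. A monomial of weight $j$ acquires degree $j-3$, so the lowest terms are quadratic and are given by (b).

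By the Weierstrass preparation theorem, the small roots are those of a polynomial $\lambda^2+\tilde\cA\lambda+\tilde\cB$ with coefficients analytic in $(X,y,\eta)$. For $X=\eta=0$ this polynomial is $\lambda^2+p^2y^2$, by Eq.~(\ref{P3}). For $X=y=0$ we have $\tilde\cB=0$, by Eq.~(\ref{long}). The corrections to the leading terms are therefore $O(\delta_1(|X|+|\eta|))$ in $\tilde\cA$, and $O(\delta_1(|X|+|\eta|)(|X|+|y|))$ in $\tilde\cB$. In the original variables, $\Lambda^2+\cA\Lambda+\cB=0$ with
\[
\cA=\cA_0[1+O(\delta_1)],\qquad \cB=\cB_0+O\big(\delta_1\cA_0(K^2+Y)\big).
\]
By (S1), (S2), $a_r>0$ and $p\neq0$, the coefficient $\cA_0$ is comparable to $K^2+\mu$, and $\cB_0$ is comparable to $(K^2+Y)(K^2+Y+\mu)$. Hence $\cA_r>0$ and
\[
\cA_r^2\cB_r+\cA_r\cA_i\cB_i-\cB_i^2=\cA_0^2\cB_0\,[1+o(1)]>0 .
\]
These are the Routh--Hurwitz conditions for a complex quadratic, so $\Re\Lambda<0$.

\emph{(iii) $K=O(\mu)$, $\Lambda=o(K)$ and $\mu Y=o(K^2)$.} This includes the case $\hat\mu>0$, $\hat K\ne0$. Substitute $X=\mu x$, $\Lambda=\mu x\lambda$ and $Y=\mu x^2y$. Then $x$ is imaginary and bounded, $y=-\mu Y/K^2$ is real, and $\lambda,y\to0$. By (a)--(c), the following quotient is analytic with real coefficients:
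\[
\frac{\cP}{\mu^3x^2}=-2v\gamma_r\lambda+(4n-2vp\gamma_ix)\,y+[c_1+2v\Re(a\bar\gamma)x]\,\mu+O(|\lambda|^2+y^2+\mu^2).
\]
Here $c_1$ is the coefficient of $\mu^2X^2$ in $\cP$. We solve for $\lambda(x,y,\mu)$ by the implicit function theorem. The part of this solution beyond first order in $(y,\mu)$ is real at $x=0$, so its imaginary part is $O(|x|(y^2+\mu^2))$. From $\Re\Lambda=-K\Im\lambda$ we get
\begin{equation}\label{phase}
\Re\Lambda=-\frac{\Re(a\bar\gamma)K^2+p\gamma_iY}{\gamma_r}+o(K^2+Y)<0 .
\end{equation}

\emph{(iv) $\hat\mu>0$ and $\hat K=0$.} Use the variables (\ref{sound}), in which $\varrho\to0$. Properties (a) and (c) give $2g_r\lambda^2[1+o(1)]=O(|\lambda|+1)$, so $\lambda$ is bounded. Along a subsequence, $(\xi,y)$ converges and $\lambda$ tends to a root $iw$ of $\Phi_2$. If $w\ne0$, Eq.~(\ref{damp}) and (S5) give $\Re\Lambda<0$. If $w=0$, then $y\to0$ and $|\xi|\to1$, which is case (iii).

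Each case contradicts $\Re\Lambda\ge0$. Together with Sec.~\ref{angle}, this proves stability. For $Y=0$ the four cases use only (S1), and the only finite angle is $\vartheta=\pi$. This proves the one-dimensional statement as well.

\subsection{An explicit parameter family}\label{family}

Take $D=1$ and $\beta_s=2$, so that $k=1$, $e_c=8$ and $\varphi=4$. As parameters we use $\alpha$, $R$ and
\[
z=\omega^2=4\beta_c(1-R)-9 .
\]
We let $R$ be large and negative at fixed $z$, so that most channels are open. In terms of $Z=\beta_c(N_c-N_o)$ the density equations are
\begin{align*}
\partial_tN_o&=\Delta N_o+Z+\nabla\cdot[(1+N_o)\nabla V],\\
\partial_tZ&=\Delta Z-2Z-\tfrac14(z+9)\nabla\cdot[(1+N_o)\nabla V]+R\,\nabla\cdot(Z\nabla V).
\end{align*}
One finds $W=S(S^2-5S+4+2z)/(1+S)$, so Eq.~(\ref{hopf}) means $z>9/8$. The coefficients are
\[
v=\frac{z-3}{2\omega},\quad a_i=-\frac{z+5+2v^2}{4\omega}<0,\quad \nu=1-\frac{3\alpha}2,\quad
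h=-\nu(2-iv),\quad b=-4R\omega,\quad d=z+2,
\]
and $c=O(R)$. Consequently
\begin{equation}\label{mn}
m=2b\nu/v,\qquad n=\tfrac12b\nu\,(vg_r+2g_i).
\end{equation}
Appendix~\ref{appC} shows that
\begin{equation}\label{gfam}
g=\frac{56R^2}{3\omega}\,\frac{6\omega+i(z-9)}{z+9}+O(R),\qquad \Re g_\times(\pi)=\frac{48R^2}{z}+O(R).
\end{equation}
It also shows that (S7) holds for $9/8<z\le3$ and large $|R|$.

Fix $z>9/8$ and $\alpha$, with $z\ne3$, $z\neq27/4$ and $\alpha\ne2/3$. Then $\gamma$ and $G$ equal $g+O(R)$. For $z>27/4$, Eq.~(\ref{gfam}) shows that the counterpropagating wave grows. For $z<27/4$ it decays, and $\gamma_r>0$, $\gamma_i<0$ and $\Re(a\bar\gamma)>0$. In this range (S1) reduces to $\nu v>0$ and (S2) to $v<0$.

If $v<0$ and $\nu<0$, then $n>0$ by Eq.~(\ref{mn}). Conditions (S4) and (S5) hold because their left-hand sides are of order $R^4$, while their right-hand sides are $O(|R|^3)$. Condition (S6) holds because $pG_i>0$. For all sufficiently negative $R$, small waves therefore behave as follows.
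\begin{center}
\begin{tabular}{l|c|c}
parameters&\ on the line\ &\ in the plane\ \\ \hline
$9/8<z<3$ and $\alpha>2/3$&stable&stable\\
$3<z<27/4$ and $\alpha<2/3$\ &stable&unstable\\
all other cases&unstable&unstable
\end{tabular}
\end{center}

Oblique scattering occurs at the edge of the stable region. Fix $\alpha>2/3$ and a large negative $R$, and increase $z$ from $2$ to $3$. The estimates for $g$, $G$ and $g_\times$ are uniform on this interval, and $\gamma_i=g_i+b\nu$ stays negative. On the other hand, $\gamma_r=g_r-2b\nu/v$ starts positive and tends to $-\infty$.

Let $z_*$ be its first zero. There $v=O(1/R)$, so that $\gamma_i-G_i=\nu(b+cv/d)\ne0$. Hence (S4) is reversed on an interval just below $z_*$. On this interval (S1)--(S3), (S6) and (S7) hold as before. So does (S5), because $n-mp\gamma_i=p\gamma_r(\gamma_i-g_i)$ makes its right-hand side $O(\gamma_r^2)$. The model thus has waves that are unstable although they satisfy every condition except (S4).

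\section{Discussion and conclusion}\label{conclusion}

The conditions (S1)--(S7) decide, up to cases of equality, whether the ion channel density waves are stable on a planar membrane near onset. All coefficients are explicit functions of the model parameters. The sideband analysis uses only properties (a)--(d) together with $a_r,d>0$ and $p,v\ne0$. It therefore applies to any other system whose dispersion relation has these properties.

The second dimension matters because of how the density responds to a modulation. A longitudinal modulation moves at the group velocity, and a static transverse one is balanced by diffusion. For $K\sim Q^2$ the two mechanisms compete, and the density grating is shifted against the modulation that creates it. The grating can then feed a slightly oblique wave, much as in stimulated Rayleigh scattering of light \cite{Boyd}. Moreover, $m$ and $n$ are proportional to $h$, so the sign conditions on them remain in force however weak the coupling is.

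Some conclusions of Ref.~\cite{PZ} need to be amended. The long-wavelength Benjamin--Feir criterion was stated there to be unaffected by the conserved mode. Equation~(\ref{phase}) shows that it involves $\gamma$ rather than $g$, in line with Refs.~\cite{WMC,WZ1}.

The role of the conductance fraction also becomes explicit. By Eqs.~(\ref{h})--(\ref{eff}), the condition $m>0$ is equivalent to
\[
v\,(\alpha_*-\alpha)>0,\qquad \alpha_*=\frac{1+k^2}{2+k^2},
\]
and $h$ vanishes at $\alpha_*$. For $D=\beta_c=0.5$ and $\beta_o=0.25$ this gives $\alpha_*\approx0.63$. That is close to the value $0.65$ at which Ref.~\cite{PZ} found the widest stable range at a finite distance from threshold. The trend reported there, that large $\alpha$ is destabilizing, agrees with this condition for $v>0$. For $v<0$ stability near onset requires $\alpha>\alpha_*$.

Our results concern spectral stability at the critical wave number, in the limit of small amplitude at fixed parameters. Nonlinear stability, the width of the stable wave number band and the case $v=0$ are not treated. The family of Sec.~\ref{family} was chosen because it can be handled exactly, and we do not claim that its large charge ratios are physiological.

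\appendix

\section{Cubic coefficients}\label{appA}

For Fourier modes $N$ and $V$ with wave vectors $\mathbf q$ and $\mathbf q'$, the term $\nabla\cdot(N\nabla V)$ equals $-(\mathbf q+\mathbf q')\cdot\mathbf q'\,NV$. Consider two critical waves with amplitudes $A,A'$ and wave vectors $\mathbf k,\mathbf k'$ enclosing the angle $\vartheta$.

At second order, the first wave creates the mean voltage $2\alpha\varphi|A|^2$ and no mean density. The products $A'A$ and $A'\bar A$ drive the modes $\mathbf k'\pm\mathbf k$, which have frequencies $2\omega$ and $0$ and squared wave numbers $S_\pm=2s(1\pm\cos\vartheta)$. In both modes $N_oV$ has the coefficient $-2\varphi$. The coefficients of $\nabla\cdot(U\nabla V)$ are $\varphi S_+r$ and $\varphi S_-\Re r$. The responses are therefore
\begin{align*}
U_+&=\varphi S_+\,[-2i\omega-M(S_+)]^{-1}E\Big(r-\frac{2\alpha\one}{1+S_+}\Big),\\
U_-&=-\varphi S_-\,M(S_-)^{-1}E\Big(\Re r-\frac{2\alpha\one}{1+S_-}\Big),\qquad
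V_\pm=\frac{2\alpha\varphi-e_cU_{\pm,o}}{1+S_\pm},
\end{align*}
where $U_{\pm,o}$ is the first component. By Eq.~(\ref{hopf}) these expressions extend continuously to $0\le S_\pm\le4s$.

We collect the third-order terms with wave vector $\mathbf k'$ and project with $-\ell$. With $r_+=\bar r$ and $r_-=r$, the two modes and the mean voltage contribute
\begin{align*}
\Gamma_\pm(S_\pm)&=\ell\cdot E\Big[\varphi\Big(\frac{S_\pm}2-s\Big)U_\pm+\frac{S_\pm}2V_\pm r_\pm-\frac{\alpha s}{1+s}(V_\pm-\varphi U_{\pm,o})\one\Big],\\
\Gamma_0&=-\frac{2\alpha^2s\varphi}{1+s}\,\ell\cdot E\one .
\end{align*}
The second harmonic of a single wave is $U_+/2$, evaluated at $S_+=4s$. Hence
\begin{equation}
g=\Gamma_0+\tfrac12\Gamma_+(4s),\qquad g_\times(\vartheta)=\Gamma_0+\Gamma_+(S_+)+\Gamma_-(S_-).
\end{equation}

\section{Reduction of the eigenvalue problem}\label{appB}

We use a Lyapunov--Schmidt reduction of the Bloch problem, as in Refs.~\cite{Mielke,WZ1}. The Bloch operator is analytic in $(X,Y,\varepsilon)$ and is real for real arguments. Eliminating all components of $\tilde U$ other than (\ref{coord}) leaves three linear equations for $(a_+,a_-,C)$, with coefficients analytic in $(\Lambda,X,Y,\varepsilon)$. Their determinant vanishes exactly at the small exponents, counted with multiplicity.

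By the symmetry $(\varepsilon,\theta)\to(-\varepsilon,\theta+\pi)$, the coefficients coupling $a_\pm$ with $C$ are odd in $\varepsilon$, and all others are even. At $\varepsilon=0$ the equations decouple and describe the homogeneous state at threshold, which gives (d).

The terms of the first two equations at $\varepsilon=0$ follow from Eq.~(\ref{sigma}) with $q^2=(k\pm K)^2+Y$, up to factors equal to one at the origin. Their terms at $\Sigma=X=Y=0$ follow by linearizing Eq.~(\ref{landau}). To leading order the first equation is
\[
(\Lambda+L_r+iL_i)a_++\mu g(a_++a_-)+\varepsilon hC=0 .
\]
The second is obtained by exchanging $a_\pm$ and replacing $iL_i,g,h$ by $-iL_i,\bar g,\bar h$.

The third equation is the average over $\theta$ of the linearized conservation law. Let $\tilde V$ be the voltage perturbation and $\chi=(\beta_o,-\kappa)/\beta_s$. Then, exactly,
\begin{equation}\label{row3}
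\Sigma C=(X^2-Y)\Big\langle\frac{\beta_o\tilde N_o+D\beta_c\tilde N_c}{\beta_s}+\chi\cdot(\one+U)\,\tilde V\Big\rangle
+kX\big\langle(\chi\cdot U)\,\partial_\theta\tilde V+(\chi\cdot\tilde U)\,\partial_\theta V\big\rangle .
\end{equation}
We evaluate the averages at $\Sigma=X=Y=0$, where $\langle\tilde U\rangle=C\one$.

For the mode $C=1$ at $\varepsilon=0$ we have $\tilde V=-e_c$. The first average is then $d$ and the second vanishes.

For the mode $a_+=1$ we have $\tilde U=r{\rm e}^{i\theta}+O(\varepsilon)$ and $\tilde V=-\varphi{\rm e}^{i\theta}+O(\varepsilon)$, and the cable equation gives $\langle\tilde V\rangle=2\alpha\varphi\varepsilon+O(\varepsilon^3)$. To order $\varepsilon$, the first average is
\[
\varepsilon\varphi\,\chi\cdot(2\alpha\one-\bar r)=\varepsilon\Big(c+\frac{ib}{2k}\Big),
\]
and $k$ times the second is $-2\varepsilon k\varphi\Im(\chi\cdot r)=-\varepsilon b$. This yields Eq.~(\ref{bcd}). The mode $a_-$ gives the complex conjugates.

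Now put $a_\pm=\varepsilon(\rho\pm i\psi)$. Replace the first two equations by their sum divided by $2\varepsilon$ and their difference divided by $2i\varepsilon$. The matrix acting on $(\rho,\psi,C)$ is then analytic in $(\Lambda,X,Y,\mu)$ with real coefficients, and we define $\cP$ as its determinant. Its leading part is
\begin{equation}\label{matrix}
\begin{pmatrix}
\Lambda+L_r+2\mu g_r&-L_i&h_r\\
L_i+2\mu g_i&\Lambda+L_r&h_i\\
2\mu(bX+cY)&-\mu bY/k&\Sigma+dY
\end{pmatrix}.
\end{equation}
With $\delta_0=|\Lambda|+|X|+|Y|+|\mu|$, the errors are as follows:
\begin{itemize}
\item $O(\delta_0(|\Lambda|+|X|^2+|Y|+|\mu|))$ in the upper left $2\times2$ block;
\item $O(\delta_0)$ in the entries $h_r$ and $h_i$;
\item $O(|\mu|\delta_0(|X|+|Y|))$ in the first two entries of the last row;
\item $O(\delta_0(|X|+|Y|))$ in the last entry.
\end{itemize}
They contribute to $\cP$ only terms of degree at least four and weight at least six.

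For the terms of degree three we set $L_r=0$ and $L_i=pY$. Expansion along the last row gives
\[
(\Sigma+dY)F_g-2\mu(bX+cY)(h_r\Lambda+ph_iY)+\frac{\mu bY}{k}\big[h_i(\Lambda+2\mu g_r)-h_r(pY+2\mu g_i)\big],
\]
with $F_g$ defined like $F_\gamma$. Inserting $vX=\Lambda-\Sigma$, $bh=v(\gamma-g)$, $ch=d(g-G)$ and $v/k=2p$ turns this into Eq.~(\ref{P3}). This proves (a).

For the terms of weight five, the last row is replaced by $(2\mu bX,0,-vX)$. Adding $2\mu b/v$ times the third column to the first changes $g$ into $\gamma$ and proves (b).

For (c), set $Y=0$. The translation mode $\partial_\theta U$ has coordinates $(\rho,\psi,C)=(0,1,0)$, so the exact second column vanishes at $\Lambda=X=0$ for every $\mu$. By Eq.~(\ref{row3}) the exact third row vanishes there too. Their common entry vanishes to second order, because for the translation mode the second average in Eq.~(\ref{row3}) is $\langle\partial_\theta[(\chi\cdot U)\partial_\theta V]\rangle=0$. Every term of the determinant is therefore $O(|\Lambda|^2+|X|^2)$, which is (c).

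\section{Mode competition in the explicit family}\label{appC}

In the variables $(N_o,Z)$ of Sec.~\ref{family},
\[
M=\begin{pmatrix}f-S&1\\-(z+9)f/4&-S-2\end{pmatrix},\qquad r=(1,-3-i\omega)^T,\qquad \ell=\frac{(3-i\omega,1)}{-2i\omega}.
\]
The parameter $R$ enters only through the quadratic term $R\nabla\cdot(Z\nabla V)$, so $g$ and $g_\times$ are quadratic polynomials in $R$. Their leading terms follow from Appendix~\ref{appA} on replacing $E$ by $\mathrm{diag}(0,R)$ and $\alpha$ by $0$. This gives $\Gamma_\pm=2R^2I_\pm/(i\omega)+O(R)$, uniformly in $\vartheta$, with
\[
I_+(S)=\frac{S(3+i\omega)[2S(S-4)(S-5)-4i\omega(S^2-2)]}{S(S-1)(S-4)-2z(S+2)-4i\omega(S-1)^2},\qquad
I_-(S)=\frac{6S[(S-4)(S-5)+2i\omega]}{(S-1)(S-4)+2z}.
\]
The values at $S=0$ and $S=4$ yield Eq.~(\ref{gfam}).

Put $S=S_+\in[0,4]$, so that $S_-=4-S$, and let $J_\pm=\Im I_\pm(S_\pm)/\omega$. Condition (S7) holds for large $|R|$ if
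\begin{equation}\label{J}
J_++J_->\frac{56}{z+9}\qquad(0\le S\le4).
\end{equation}
Explicitly,
\[
J_+=S\,\frac{N_1P_2+N_2P_1}{P_1^2+zP_2^2},\qquad J_-=\frac{12(4-S)}{2z-S(3-S)},
\]
where
\begin{align*}
N_1&=6S(4-S)(5-S)+4z(S^2-2),& N_2&=2(S-2)(6+13S-S^2),\\
P_1&=2z(S+2)+S(S-1)(4-S),& P_2&=4(S-1)^2 .
\end{align*}
We prove Eq.~(\ref{J}) for $9/8<z\le3$. Note that $P_1\ge z(2S+3)$, since $S(1-S)(4-S)\le1$.

\emph{The range $0\le S\le2$.} Here $N_1\ge-8z$, and $N_1\ge0$ for $S\ge1/4$. Also $6+13S-S^2\le4(2S+3)$. These bounds give $zJ_+\ge-1-8S(2-S)$. Furthermore,
\[
zJ_-\ge\frac{36(4-S)}{S^2-3S+6}\ge18+6S(2-S),
\]
where the second inequality reduces to $(2-S)[2-(S-1)^3]\ge0$. Adding the two estimates gives $z(J_++J_-)\ge15$, whereas $56z/(z+9)\le14$.

\emph{The range $2\le S\le4$.} Here $N_1,N_2\ge0$, and $J_+$ is at least the smaller of $SN_2/P_1$ and $SN_1/(zP_2)$. Both quotients, and also $J_-$, are smallest at $z=3$.

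At $z=3$ the first quotient is at least $4(S-2)$, because $S(S+1)(S+2)\ge24$. The second is at least $6$, because with $t=4-S$
\[
S[S(4-S)(5-S)+2(S^2-2)]-12(S-1)^2=(2-t)^2+t^2(19-9t+t^2)>0 .
\]
Finally, with $t=S-2$,
\[
\frac{12(4-S)}{S^2-3S+6}+4(S-2)-\frac{28}5=\frac45\,\frac{2-2t-2t^2+5t^3}{S^2-3S+6}.
\]
The last numerator is at least $1/2$ for $t\le1/2$ and exceeds $(2-t)^2/2$ for $t>1/2$. Hence $J_++J_->28/5>56/(z+9)$, which completes the proof of Eq.~(\ref{J}).

\end{document}
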